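\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\eh}{\tfrac12}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\bul}{\par\smallskip\noindent$\bullet$ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Multi-Obstacle Scattering without the\\ Non-Trapping Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
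\maketitle

\begin{abstract}
We study classical scattering in $\bR^d$, $d\ge2$, by obstacles that may trap
orbits. At each regular positive energy below its maximum, a long range
potential is shown to deflect any direction into any other.

For compactly supported potentials and magnetic fields that do not shadow one
another, every periodic itinerary is realized at almost every positive energy
below the Ma\~n\'e critical values of the pieces. For potentials this holds at
every regular positive energy below the barrier heights. With three or more
pieces the topological entropy is positive at almost all of these energies,
and for potentials at all regular ones. We assume no symmetry, steepness,
hyperbolicity or non-trapping.

The periods obey a sharp integral inequality, and for three obstacles the
non-shadowing condition is optimal.
\end{abstract}

\section{Introduction}

A particle in $\bR^d$, $d\ge2$, subject to a potential $V$ and a magnetic
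field $B$ moves according to
\begin{equation}\label{newton}
\ddot q=B(q)\dot q-\nabla V(q),
\end{equation}
and its energy $H=\eh\|\dot q\|^2+V(q)$ is conserved. In {\em multi-obstacle
scattering} the fields are sums of $k$ pieces, supported in disjoint compact
convex sets $D_1,\ldots,D_k$. The basic question is which orders of visits
occur, and whether the bounded motion is chaotic.

For $B=0$, Knauf \cite{Kn} answered this by means of a topological degree.
Suppose that no line meets three of the $D_i$, and that the energy $E$ is
{\em non-trapping} for each piece $V_i$, meaning that every orbit arriving
from infinity leaves again. If all degrees are non-zero, every sequence in
\begin{equation}\label{shift}
\Sigma:=\big\{a\in\{1,\ldots,k\}^\bZ\mid a_l\neq a_{l+1}\big\}
\end{equation}
is realized. Knauf and Krapf \cite{KK} found that a smooth non-trapping
barrier always has degree one. They also proved that the unbounded component
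of its Hill region must be bounded by a sphere. Thus a ring-shaped barrier, or
one with two separate peaks above $E$, is never covered by the theory. At a
trapping energy the scattering map is not everywhere defined, and there is no
degree.

Here we show that the main consequences of degree one hold without the
non-trapping hypothesis. It suffices that each barrier is higher than $E$.

Sect.\ \ref{sect:set} contains definitions and variational tools. In Sect.\
\ref{sect:single} we treat one long range potential. At every regular value
$E\in(0,\max V)$, any two distinct directions are joined by a scattering orbit
(Thm.\ \ref{thm:single}).

The main result is Thm.\ \ref{thm:main}. It produces periodic orbits for all
periodic itineraries, whatever the fields inside the obstacles are. For
potentials it applies to every regular positive energy below the height $c_*$
of the lowest barrier. With magnetic fields it applies to almost every energy,
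and the heights are replaced by Ma\~n\'e critical values. The result is
quantitative. Let $P_a(E)$ be the least period of an orbit with itinerary $a$,
and $\ell_a$ the length of the corresponding polygon through the barrier tops.
Then for $V\ge0$ and $B=0$
\[\int_0^{c_*}P_a(E)\,dE\ \le\ \int_0^{c_*}\frac{\ell_a}{\sqrt{2E}}\,dE .\]
So on average over the energy, the fastest orbit is never slower than a free
particle running along the polygon, however strongly the barriers trap.

In Sect.\ \ref{sect:entropy} we deduce lower bounds for the topological
entropy. Finally, Thm.\ \ref{thm:iff} says that three disjoint open convex
sets force chaos for all barriers supported in them exactly if no line meets
all three.

Two parts of the degree theory are not recovered. We do not treat attracting
singularities. Also, in the presence of trapping we obtain almost all
aperiodic sequences (Prop.\ \ref{prop:ae}), and do not know whether all occur.

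Other results on symbolic dynamics use special structure: steep walls in
Rapoport and Rom-Kedar \cite{RR}, small scatterers in Bolotin \cite{Bo}, and
planar rotationally symmetric magnetic bumps in Knauf, Schulz and Siburg
\cite{KSS}, where two bumps already suffice. For billiards, non-shadowing is
Ikawa's no-eclipse condition \cite{Ik}. Scattering orbits with prescribed
directions were constructed variationally for certain singular potentials, see
\cite{BBD,WZ}. As in \cite{BBD}, we obtain them from fixed-end problems by an
estimate of the minimax level.

We use the free-time action below Ma\~n\'e's critical value together with
Struwe's monotonicity argument \cite{St}, following Contreras \cite{Co}; see
also \cite{Ab}. Products of mountain passes go back to S\'er\'e \cite{Se} and
to Coti Zelati and Rabinowitz \cite{CR}. The new ingredient is a convex
junction function, defined in (\ref{J}). It forces {\em every} critical point
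to be a true orbit with the prescribed itinerary, so that neither isolated
critical points nor large distances between the obstacles are needed.

\section{Obstacles and the Free-Time Action}\label{sect:set}

Throughout, $V\in C^2(\bR^d,\bR)$ is bounded and $B=(B_{ij})$ is a closed
two-form of class $C^1$. Let $A\in C^1(\bR^d,\bR^d)$ satisfy
$B_{ij}=\pa_iA_j-\pa_jA_i$. We write $\hat\xi:=\xi/\|\xi\|$ and
$v_E:=\sqrt{2E}$. The {\em action} of a path $q:[0,T]\to\bR^d$ is
\[\cA_E(q):=\int_0^T\Big(\eh\|\dot q\|^2+\LA A(q),\dot q\RA-V(q)+E\Big)\,dt .\]
For closed paths it does not depend on the choice of $A$.

\begin{definition}
An {\bf obstacle} is a pair $(V_i,B_i)$ supported in a compact convex set
$D_i$. Its {\bf Ma\~n\'e critical value} is
\[c_i:=\sup\{E\mid \cA_E(q)<0\mbox{ for some closed path }q\},\]
the action being formed with $V_i$ and $B_i$.
\end{definition}

\begin{remarks}
\begin{enumerate}
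\item Constant paths show $c_i\ge\max V_i$. Equality holds if $B_i=0$.
\item If $V_i\ge0$ and $B_i\neq0$, then $c_i>0$. Indeed, a loop of length $L$
with $\oint A=-\Phi<0$, traversed at speed $v_E$, has action at most
$Lv_E-\Phi$.
\end{enumerate}
\end{remarks}

For $k$ obstacles with disjoint $D_i$ we set $V:=\sum V_i$, $B:=\sum B_i$ and
\[c_*:=\min_i c_i,\qquad V_-:=-\min V\ge0 .\]
We fix a maximum point $b_i\in D_i$ of each $V_i$. A {\em word} is a tuple
$a=(a_1,\ldots,a_n)$, $n\ge2$, continued periodically. We put
$\ell_a:=\sum_{l=1}^n\|b_{a_{l+1}}-b_{a_l}\|$.

\begin{definition}\label{def:adm}
$\bullet$ A word is {\bf admissible} if for all $l$
\begin{enumerate}
\item $D_{a_l}$ is disjoint from $\conv(D_{a_{l-1}}\cup D_{a_{l+1}})$, and
\item the {\bf corridor} $\conv(D_{a_l}\cup D_{a_{l+1}})$ meets no third set
$D_j$.
\end{enumerate}
$\bullet$ A solution $q$ of (\ref{newton}) has {\bf itinerary}
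$(a_l)_{l\in\bZ}$ if there are times $s_l\le t_l<s_{l+1}$ such that
$q([s_l,t_l])\subset D_{a_l}$ and $\dot q$ is constant on $[t_l,s_{l+1}]$.\\
$\bullet$ For a word $a$ with $n$ letters, $P_a(E)\in(0,\infty]$ is the infimum
of all $P$ for which a $P$-periodic solution of energy $E$ has itinerary $a$,
with $s_{l+n}=s_l+P$ and $t_{l+n}=t_l+P$.
\end{definition}

The obstacles are {\em non-shadowing} if no line meets three of the $D_i$. In
that case every word with $a_l\ne a_{l+1}$ for all $l$ is admissible. For
admissible words, $\ell_a/n$ lies between two positive constants.

Solutions having an itinerary stay in $\conv\bigcup D_i$, and their speed is
bounded in terms of the energy. The conditions on $s_l,t_l$ pass to limits.
Hence $P_a$ is lower semicontinuous on $(0,\infty)$.

We identify a path with $(x,\lambda)\in H^1([0,1],\bR^d)\times\bR$, where
$T=e^\lambda$ and $q(t)=x(t/T)$. Then
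\[\cA_E=\eh e^{-\lambda}\int_0^1\|x'\|^2+\int_0^1\LA A(x),x'\RA
+e^\lambda\int_0^1(E-V(x))\]
is $C^1$, and
\begin{equation}\label{dlambda}
\pa_\lambda\cA_E=\int_0^T(E-H)\,dt .
\end{equation}
A path that is critical for fixed ends is a solution of energy $E$. At such a
path the differential for free ends is
\begin{equation}\label{bdry}
\LA\pi(T),\delta x(1)\RA-\LA\pi(0),\delta x(0)\RA,\qquad\pi:=\dot q+A(q).
\end{equation}
If $A=0$, its action equals $\int\|\dot q\|^2dt$.

Our functionals are defined on a Hilbert space $X$ of $n$-tuples of paths,
with free or fixed ends. They are sums of $n$ actions, a $C^1$ function of the
end points, and a term $E\tau_0$ with $\tau_0\ge0$. So they have the form
\[I_E=I_0+E\tau,\qquad \tau=\tau_0+\textstyle\sum_l e^{\lambda_l}.\]
The explicit families of paths used below consist of smooth pieces of bounded
speed that vary continuously. By dominated convergence they are continuous in
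$X$.

Let $Q$ be a cube and $h_0\in C(Q,X)$. Let $\Gamma$ be the set of
$h\in C(Q,X)$ that agree with $h_0$ on $\pa Q$. The function
\[m(E):=\inf_{h\in\Gamma}\max_Q I_E\circ h\]
is non-decreasing, hence differentiable almost everywhere.

\begin{lemma}\label{lem:mm}
\begin{enumerate}
\item If $m'(E)$ exists and $\max_{\pa Q}I_E\circ h_0<m(E)$, there are
$u_j\in X$ with $I_E(u_j)\to m(E)$, $dI_E(u_j)\to0$ and
$\limsup\tau(u_j)\le m'(E)$.
\item A bounded sequence with $dI_E(u_j)\to0$ has a convergent subsequence.
\end{enumerate}
\end{lemma}
\Proof $\bullet$ The first part is Struwe's argument. For small $\eta>0$ choose
$h\in\Gamma$ with $\max I_{E+\eta}\circ h\le m(E+\eta)+\eta^2$. Let $S$ be the
set of points of $h(Q)$ where $I_E\ge m(E)-\eta^2$. On $S$
\[\tau=(I_{E+\eta}-I_E)/\eta\le m'(E)+o(1)\qquad(\eta\to0).\]
Moreover $I_E\circ h\le m(E)+\beta$ with $\beta:=(m'(E)+1)\eta$.

Suppose that $\|dI_E\|\ge8\beta/\sqrt\eta$ at all points within distance
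$2\sqrt\eta$ of $S$ at which $|I_E-m(E)|\le2\beta$. The deformation lemma
(\cite{Wi}, Lemma 2.3) then gives a continuous $\varphi:X\to X$ with
$I_E\circ\varphi\le I_E$, which is the identity where $|I_E-m(E)|>2\beta$ and
maps $S$ into $\{I_E\le m(E)-\beta\}$. For small $\eta$ we would have
$\varphi\circ h\in\Gamma$ and $\max I_E\circ\varphi\circ h<m(E)$, which is
impossible. So $\|dI_E\|<8\beta/\sqrt\eta$ at one of these points. Since
$\tau(u')\le e^{\|u-u'\|}\tau(u)$, the claim follows as $\eta\to0$.

\bul For the second part, consider one of the $n$ paths. Along a subsequence
$\lambda_j$ converges, and $x_j\to x$ weakly in $H^1$ and uniformly. Evaluate
$dI_E(u_j)$ on $x_j-x$. The term $\int\LA A(x_j),x_j'-x'\RA$ tends to zero, as
do all terms containing $x_j-x$ undifferentiated. Hence
$\int\LA x_j',x_j'-x'\RA\to0$, and $x_j\to x$ strongly. \done

For potentials, the next lemma will remove the exceptional null set of
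energies.

\begin{lemma}\label{lem:time}
Let $B=0$, let $E$ be a regular value of $V$ and $K\subset\bR^d$ compact.
There is a $C$ such that every solution $q:[0,T]\to K$ with energy close to
$E$ satisfies $T\le C\big(1+\int_0^T\|\dot q\|^2dt\big)$.
\end{lemma}
\Proof By compactness, $\|\dot q\|^2+\|\nabla V(q)\|^2$ has a positive lower
bound on such solutions. Integrate this bound, using
\[\|\nabla V(q)\|^2=D^2V(q)(\dot q,\dot q)-\frac d{dt}\LA\dot q,\nabla V(q)\RA
\]
and boundedness of $D^2V(q)$ and $\LA\dot q,\nabla V(q)\RA$. \done

\section{The Case of a Single Barrier}\label{sect:single}

In this section $B=0$, and $V$ need not have compact support. We assume
$V(q)\to0$ as $\|q\|\to\infty$, and the long range condition
\begin{equation}\label{lr}
\int_0^\infty f(r)\,dr<\infty,\qquad f(r):=\sup_{\|q\|\ge r}\|\nabla V(q)\|.
\end{equation}
For non-trapping energies and the class of potentials in \cite{KK}, the next
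statement follows from $\deg(E)=1$.

\begin{theorem}\label{thm:single}
Let $E\in(0,\max V)$ be a regular value of $V$. For all
$\theta_-\neq\theta_+$ in $S^{d-1}$ there is a solution of energy $E$ with
$\lim_{t\to\pm\infty}\dot q(t)=v_E\,\theta_\pm$.
\end{theorem}
\Proof $\bullet$ Since $\theta_-\ne\theta_+$, we can choose
$\delta\in(0,\frac14)$ and $\gamma>\|\theta_-+\theta_+\|$ with
\begin{equation}\label{delta}
(1+\delta)\gamma<2(1-\delta),\qquad
(1+\delta)\|\theta_-+2\theta_+\|<3(1-\delta).
\end{equation}
We consider energies $E'\in[E,E+1]$. As $f$ is monotone, (\ref{lr}) gives
$rf(r)\to0$. So for large $\rho$ we have $|V(q)|\le\delta E$ and
$|\LA q,\nabla V(q)\RA|\le E/2$ whenever $\|q\|\ge\rho$. There the virial
identity yields
\begin{equation}\label{vir}
\eh\tfrac{d^2}{dt^2}\|q\|^2=2(E'-V)-\LA q,\nabla V\RA\ge E .
\end{equation}
Let $K$ be the closed ball of radius $\rho$. Call a solution {\em outgoing} if
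$\|q(0)\|\ge\rho$ and $\LA q(0),\dot q(0)\RA\ge0$. It then satisfies
$\|q(t)\|^2\ge\rho^2+Et^2$ for $t\ge0$, and therefore
\[\int_t^\infty\|\ddot q\|\le\sqrt{2/E}\int_{(\rho+\sqrt E\,t)/\sqrt2}^\infty
f .\]
This has two consequences.
\begin{itemize}
\item[(a)] For solutions outgoing from $\pa K$, both $\dot q(t)$ and $q(t)/t$
converge uniformly. So the asymptotic direction depends continuously on the
initial state, and $\hat q(t)$ approaches it uniformly as $\|q(t)\|\to\infty$.
\item[(b)] If $\rho$ is large enough, a solution from $x$ to $y$ that avoids
$K$ has $\int\|\dot q\|^2dt\le(1+\delta)v_{E'}\|x-y\|$. Indeed, split it at the
point closest to the origin into at most two outgoing pieces. The total
variation of its velocity then tends to zero uniformly as $\rho\to\infty$.
\end{itemize}
We fix such a $\rho$.

\bul For large $R$ put $x:=-R\theta_-$ and $y:=2R\theta_+$, so that $x\ne y$.
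Outside $K$ we use the Jacobi length $\int\sqrt{2(E-V)}\,\|dq\|$. It is a lower
bound for $\cA_{E'}$, with equality if $E'=E$ and the path has energy $E$. Let
$d_R$ be the sum of the Jacobi distances from $K$ to $x$ and to $y$. Then
\[d_R\ge(1-\delta)v_E(3R-2\rho).\]
The two distances are attained by solutions outgoing from $\pa K$. By (a),
for $r$ large and all $R>r$, these cross the sphere of radius $r$ at points of
mutual distance at most $\gamma r$.

Let $q_0$ be the path from $x$ to $y$ that follows the two solutions outside
that sphere, and the chord between the two points at speed $v_E$. Then
\[\cA_E(q_0)\le d_R-2(1-\delta)v_E(r-\rho)+(1+\delta)v_E\gamma r .\]
By (\ref{delta}) we can fix $r$, independent of $R$, such that
$\cA_E(q_0)\le d_R-2$ and the chord misses $K$.

Now bend the chord by moving its midpoint to a maximum point $b$ of $V$,
keeping the speed $v_E$. Afterwards let the path wait at $b$ for an increasing
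time, until its action is again at most $d_R-2$. This defines a one-parameter
family $h_0$ with $\cA_E\circ h_0\le d_R+C$, where $C$ does not depend on $R$.

\bul As $b$ is an interior point of $K$, every family in $\Gamma$ contains a
path with $\min\|q\|=\rho$. Hence for all $E'\ge E$ sufficiently close to $E$
(depending on $R$)
\[\max_{\pa Q}\cA_{E'}\circ h_0\le d_R-1,\qquad d_R\le m(E')\le d_R+C+1 .\]
Choose such an energy $E_R\le E+1/R$ at which $m$ is differentiable. The
sequence of Lemma \ref{lem:mm} has bounded durations and bounded action, hence
bounded $\int\|\dot q\|^2$. Since $x\ne y$, the durations are bounded away from
zero. So the sequence is bounded in $X$. We obtain a solution $q_R$ of energy
$E_R$ from $x$ to $y$ with
\[d_R\le\int\|\dot q_R\|^2dt\le d_R+C+1 .\]

\bul By (b) and (\ref{delta}), $q_R$ meets $K$ when $R$ is large. By
(\ref{vir}) it does so during a single time interval. The two parts outside
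$K$ contribute at least $d_R$ to the integral, so the part in $K$ contributes
at most $C+1$. By Lemma \ref{lem:time} its duration is bounded independently
of $R$.

Along a sequence $R\to\infty$ these inner parts therefore converge. The limit
extends to a solution of energy $E$ that is outgoing in both time directions.
By (a) its asymptotic directions are $\theta_-$ and $\theta_+$. \done

\section{The Case of Several Obstacles}\label{sect:main}

We return to $k$ obstacles and assume $c_*>0$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $E_1\in(0,c_*)$ there is a constant $C(E_1)$ such that all
admissible words $a$ satisfy
\begin{equation}\label{int}
\int_0^{E_1}P_a(E)\,dE\le C(E_1)\,\ell_a .
\end{equation}
In particular, for almost every $E\in(0,c_*)$ each admissible word is the
itinerary of a periodic orbit of energy $E$.
\item If $B=0$, one can take $C(E_1)=\sqrt{2(E_1+V_-)}$, also for $E_1=c_*$.
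\item If $B=0$ and $E\in(0,c_*)$ is a regular value of $V$, there is a $C_E$
with $P_a(E)\le C_E\,\ell_a$ for all admissible words $a$.
\end{enumerate}
\end{theorem}

The idea is to assign to each letter a path that feels only one obstacle. The
functional will decrease without bound when this path lingers in the obstacle,
and also when it is pulled away from it. Between these two regimes lies a
mountain pass, and we cross all $n$ passes simultaneously.

\medskip
\Proof Fix $0<E_0<E_1<c_*$ and an admissible word $a$. We write
$D_l,V_l,B_l,b_l$ for the data of obstacle $a_l$, with $l\in\bZ/n\bZ$, and
put $\bar v:=\sqrt{2(E_1+V_-)}$. Energies $E$ are taken in $[E_0,E_1]$.

\bul {\em Geometry.} By admissibility there are unit vectors $e_l$ with
\[\LA e_l,x'-x\RA>0\qquad(x\in D_l,\ x'\in D_{l-1}\cup D_{l+1}).\]
We let $e_l$ depend only on the triple $(a_{l-1},a_l,a_{l+1})$. For
$\xi\in D_{l+1}-D_l$ we have $\LA e_l,\xi\RA>0>\LA e_{l+1},\xi\RA$. So
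$e_l\ne e_{l+1}$, and $\nu_l:=(e_l-e_{l+1})/\|e_l-e_{l+1}\|$ satisfies
\begin{equation}\label{nu}
\LA\nu_l,\xi\RA>0,\qquad \LA\nu_l,e_l\RA>0>\LA\nu_l,e_{l+1}\RA .
\end{equation}
Consider the closed convex half-cylinders
$Z_l:=\{x-te_l\mid x\in D_l,\ t\ge0\}$. By (\ref{nu}) there are
$\alpha_l\in\bR$ and $\delta>0$ with
\begin{equation}\label{slab}
\LA\nu_l,\cdot\RA\le\alpha_l-3\delta\ \mbox{ on }Z_l,\qquad
\LA\nu_l,\cdot\RA\ge\alpha_l+3\delta\ \mbox{ on }Z_{l+1}.
\end{equation}
Choose $\kappa>0$ so small that the closed convex set
\[\Theta_l:=\{\theta\in\bR^d\mid\LA\theta,e_l\RA\ge\kappa,\
\LA\theta,e_{l+1}\RA\le-\kappa\}\]
contains $v_E\hat\xi$ in its interior for all $\xi\in D_{l+1}-D_l$ and
$E\ge E_0$. Note that $\Theta_l+\nu_l\subset\Theta_l$, and that
$\LA\theta,\nu_l\RA>0$ on $\Theta_l$.

For $B_l$ we use the primitive
\[A_l(x):=-\int_0^\infty(\iota_{e_l}B_l)(x+te_l)\,dt ,\]
where $\iota$ denotes contraction and one-forms are identified with vectors.
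Since $B_l$ is closed, $d\,\iota_{e_l}B_l=\pa_{e_l}B_l$, so that $dA_l=B_l$.
The field $A_l$ is bounded, $C^1$ and supported in $Z_l$. Its derivative
$\pa_{e_l}A_l=\iota_{e_l}B_l$ is supported in $D_l$. Let $\|A\|$ be the maximum
of $\sup\|A_l\|$ over the finitely many possible triples. Put
$M:=\bar v+\|A\|$ and take $\vep\in(0,1)$ with $\vep M<\delta$.

\bul {\em The functional.} The convex function
\[\psi_l(w):=\max_{\theta\in\Theta_l}\Big(\LA\theta,w\RA-\frac\vep2\|\theta\|^2
\Big)=\frac{\|w\|^2-\dist(w,\vep\Theta_l)^2}{2\vep}\]
is $C^1$. Its gradient $\theta$ is the point of $\Theta_l$ nearest to
$w/\vep$, so that
\begin{equation}\label{proj}
\LA w-\vep\theta,\theta'-\theta\RA\le0\qquad(\theta'\in\Theta_l).
\end{equation}
For $w\in\vep\Theta_l$, $\psi_l(w)$ is the kinetic action of a free flight of
duration $\vep$. With $t_+:=\max(t,0)$ we define the {\em junction function}
\begin{equation}\label{J}
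J_l(z,y):=\psi_l(y-z)+\frac{(\alpha_l-\delta-\LA\nu_l,z\RA)_+^2}{2\vep}
+\frac{(\LA\nu_l,y\RA-\alpha_l-\delta)_+^2}{2\vep}.
\end{equation}
Its derivatives are
\begin{equation}\label{dJ}
-\nabla_zJ_l=\theta+\mu\nu_l,\qquad \nabla_yJ_l=\theta+\mu'\nu_l,
\end{equation}
where $\theta=\nabla\psi_l(y-z)$,
$\mu=(\alpha_l-\delta-\LA\nu_l,z\RA)_+/\vep$ and
$\mu'=(\LA\nu_l,y\RA-\alpha_l-\delta)_+/\vep$. By (\ref{nu}) we have, at every
point,
\begin{equation}\label{pull}
\LA\nabla_zJ_l,e_l\RA\le-\kappa,\qquad\LA\nabla_yJ_l,e_{l+1}\RA\le-\kappa .
\end{equation}

Let $X$ be the space of $n$-tuples of paths $q_l:[0,T_l]\to\bR^d$ with free
ends $y_l:=q_l(0)$ and $z_l:=q_l(T_l)$. Let $\cA^l_E$ be the action formed with
$V_l$ and $A_l$. We set
\[I_E:=\sum_{l=1}^n\Big(\cA^l_E(q_l)+J_l(z_l,y_{l+1})+\vep E\Big),\qquad
\tau:=n\vep+\sum_{l=1}^nT_l .\]

\bul {\em Every critical point is a periodic orbit with itinerary $a$.} At a
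critical point, $q_l$ is a solution of energy $E$ for the obstacle $a_l$ alone.
Consider the junction with $z=z_l$, $y=y_{l+1}$ and $w=y-z$. By (\ref{bdry})
and (\ref{dJ}), the final momentum of $q_l$ and the initial momentum of
$q_{l+1}$ are
\[\pi=\theta+\mu\nu_l\qquad\mbox{and}\qquad\pi'=\theta+\mu'\nu_l .\]
Both have norm at most $M$. Since $\LA\theta,\nu_l\RA>0$, the numbers $\mu$,
$\mu'$ and $\LA\theta,\nu_l\RA$ are at most $M$. Therefore
$\LA\nu_l,z\RA>\alpha_l-2\delta$ and $\LA\nu_l,y\RA<\alpha_l+2\delta$. By
(\ref{slab}), $z\notin Z_l$ and $y\notin Z_{l+1}$. So $\pi$ and $\pi'$ are the
velocities, and both have norm $v_E$.

As $\|\theta+\mu\nu_l\|$ is strictly increasing in $\mu\ge0$, we get
$\mu=\mu'$. If this number were positive, then $\LA\nu_l,w\RA>2\delta$. But
(\ref{proj}) with $\theta'=\theta+\nu_l$ gives
$\LA\nu_l,w\RA\le\vep M<\delta$. Hence
\[\pi=\pi'=\theta\in\Theta_l,\qquad\|\theta\|=v_E .\]

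This holds at all junctions. So the $e_l$-component of $\dot q_l$ is at most
$-\kappa$ initially and at least $\kappa$ finally. Thus $q_l$ meets $D_l$. It
does so during one time interval, because a straight motion cannot return to
a convex set.

Let $u$ be the last point of $q_l$ in $D_l$, and $u'$ the first point of
$q_{l+1}$ in $D_{l+1}$. Both $z-u$ and $u'-y$ are positive multiples of
$\theta$. For $\xi:=u'-u$ we therefore have $w-\vep\theta=\xi-\sigma\theta$
with some $\sigma>0$. Taking $\theta'=v_E\hat\xi$ in (\ref{proj}) gives
\[0\ge\LA\xi-\sigma\theta,\,v_E\hat\xi-\theta\RA
=v_E\big(\|\xi\|+\sigma v_E\big)\big(1-\LA\hat\theta,\hat\xi\RA\big).\]
So $\theta=v_E\hat\xi$. This is an interior point of $\Theta_l$, and
(\ref{proj}) forces $w=\vep\theta$.

Consequently a free flight of duration $\vep$ joins $q_l$ to $q_{l+1}$ without
change of velocity. From $u$ to $u'$ the resulting curve is a segment in the
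corridor, which avoids all other obstacles. We have found a $\tau$-periodic
solution of (\ref{newton}) with energy $E$ and itinerary $a$. If $B=0$, the
critical value equals $\int_0^\tau\|\dot q\|^2dt$.

\bul {\em Compactness.} Consider a sequence with $dI_E\to0$ and $\tau$
bounded. By (\ref{pull}), the derivative of $I_E$ under translation of $q_l$ in
direction $e_l$ is at most
\[-2\kappa+\int_0^{T_l}\big(\LA\pa_{e_l}A_l(q_l),\dot q_l\RA
-\pa_{e_l}V_l(q_l)\big)\,dt .\]
The integrand vanishes outside $D_l$. So eventually $q_l$ meets $D_l$, and
$\int(\|\dot q_l\|+1)\,dt$ is bounded away from zero. By (\ref{dlambda}),
$\int\|\dot q_l\|^2dt\le\bar v^2T_l+o(1)$. The Cauchy--Schwarz inequality now
shows that $T_l$ is bounded away from zero. So the sequence is bounded in $X$,
and by Lemma \ref{lem:mm} it has a convergent subsequence.

\bul {\em A lower bound.} Let $g_l:X\to\bR$ be the minimum along $q_l$ of the
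signed distance to $Z_l$, taken negative in the interior. It is continuous. We
claim that
\begin{equation}\label{lower}
I_E>0\quad\mbox{on}\quad\{g_1=\ldots=g_n=0\}.
\end{equation}
On this set $V_l$ and $A_l$ vanish along $q_l$, and $q_l$ passes through a
point $x_l=d_l-t_le_l$ with $d_l\in D_l$ and $t_l\ge0$. Put
$\xi_l:=d_{l+1}-d_l$ and $\theta_l:=v_E\hat\xi_l\in\Theta_l$. The action of
$q_l$ is at least $v_E$ times its length. Hence
\begin{align*}
\cA^l_E(q_l)&\ge\LA\theta_{l-1},x_l-y_l\RA+\LA\theta_l,z_l-x_l\RA,\\
J_l(z_l,y_{l+1})+\vep E&\ge\LA\theta_l,y_{l+1}-z_l\RA .
\end{align*}
Summation gives
\[I_E\ge\sum_l\LA\theta_l,x_{l+1}-x_l\RA
=\sum_lv_E\|\xi_l\|+\sum_lt_l\LA\theta_l-\theta_{l-1},e_l\RA>0 .\]

\bul {\em A cube of paths.} Since $E_1<c_*$, each obstacle has a piecewise
smooth loop $\Lambda$ based at its point $b$, with $E_1$-action at most $-1$.
To find it, iterate a loop of negative action and connect it to $b$. For
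$\sigma\in(0,1]$ let $\Lambda^\sigma(t):=b+\sigma(\Lambda(t/\sigma)-b)$. The
actions of all these loops have an upper bound $C_\Lambda\ge0$. If $B=0$, we
take constant loops, and then $C_\Lambda=0$.

On the segment $[b_l,b_{l+1}]$ let $z_l^0$ be the point with
$\LA\nu_l,z_l^0\RA=\alpha_l$, and let $y^0_{l+1}$ lie a distance $\vep v_{E_1}$
further on. The last two terms of (\ref{J}) vanish there, and
\[J_l(z_l^0,y_{l+1}^0)+\vep E_1=v_{E_1}\|y^0_{l+1}-z^0_l\| .\]
We define paths $q_l^r$, depending continuously on $r\in\bR$.
\begin{itemize}
\item[-] For $r\in[0,1]$ the path waits at $y_l^0$ for a time $\vep$. It then
runs at speed $\bar v$ along the polygon with vertices $y_l^0$,
$(1-r)y_l^0+rb_l$ and $z_l^0$.
\item[-] For $r\le0$ it is $q_l^0$, translated by $|r|e_l$.
\item[-] For $r=1+j+\sigma$, with an integer $j\ge0$ and $\sigma\in(0,1]$, we
insert into $q_l^1$ at $b_l$ first $j$ copies of $\Lambda$ and then
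$\Lambda^\sigma$. Adding loops one at a time is a device of Bangert \cite{Ba}.
\end{itemize}
Each polygon has length at most $\|y_l^0-b_l\|+\|b_l-z_l^0\|$. Wherever it is
placed, its $E_1$-action is at most $M$ times its length. Waiting costs at most
$\vep\bar v^2/2$. By (\ref{pull}), a translation lowers the junction terms by
at least $2\kappa|r|$. So $h_0(r_1,\ldots,r_n):=(q_1^{r_1},\ldots,q_n^{r_n})$
satisfies
\begin{equation}\label{upper}
I_{E_1}\circ h_0\le L-\sum_l\big(2\kappa(-r_l)_++(r_l-2)_+\big),
\end{equation}
where $L:=M\ell_a+n\big(C_\Lambda+\vep\bar v^2/2\big)$.

Take $Q:=[-R,R]^n$ with $R$ large. Then
$I_E\circ h_0\le I_{E_1}\circ h_0\le-1$ on $\pa Q$. On the face $r_l=-R$ we
have $g_l>0$, since $\LA e_l,\cdot\RA$ is bounded above on $Z_l$. On the face
$r_l=R$ we have $g_l<0$, since a loop of negative action must meet the interior
of $Z_l$. By the Poincar\'e--Miranda theorem every $h\in\Gamma$ meets the set
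in (\ref{lower}). Together with (\ref{upper}) this gives
\[\max_{\pa Q}I_E\circ h_0<0\le m(E)\le L\qquad(E\in[E_0,E_1]).\]

\bul {\em Conclusion.} Wherever $m'(E)$ exists, Lemma \ref{lem:mm} and the
compactness step give a critical point with value $m(E)$ and $\tau\le m'(E)$.
So $P_a(E)\le m'(E)$ almost everywhere, and
\[\int_{E_0}^{E_1}P_a(E)\,dE\le m(E_1)-m(E_0)\le L .\]
The constants $M$ and $C_\Lambda$ do not depend on $a$, $\vep$ or $E_0$, and
$n/\ell_a$ is bounded. Letting $\vep\to0$ and then $E_0\to0$ proves
(\ref{int}). As there are countably many words, 1) follows.

For $B=0$ we have $M=\bar v$ and $C_\Lambda=0$. This is 2), the case $E_1=c_*$
following by monotone convergence.

For 3), choose $E_0<E<E_1$, and energies $E_j\to E$ at which $m$ is
differentiable. The corresponding orbits have $\int\|\dot q\|^2dt\le L$. By
Lemma \ref{lem:time} their periods are at most $C(1+L)\le C_E\ell_a$. Lower
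semicontinuity of $P_a$ completes the proof. \done

\begin{remarks}
\begin{enumerate}
\item Between the obstacles the speed is $v_E$, so that
$P_a(E)\ge\sum_l\dist(D_{a_l},D_{a_{l+1}})/v_E$. For $V\ge0$ and $B=0$, the
ratio of the two sides of (\ref{int}) therefore tends to one as the $D_i$
shrink to points. The constant $\sqrt{2E_1}$ is optimal.
\item In the plane the total flux of $B_i$ need not vanish. This is the reason
for using the half-cylinders $Z_l$.
\end{enumerate}
\end{remarks}

\section{Topological Entropy}\label{sect:entropy}

For $E>0$ the bounded orbits of energy $E$ stay in $\conv\bigcup D_i$ and form
a compact invariant set. Let $h(E)$ be the topological entropy of the flow on
it, and
\[h_*:=\limsup_{\ell\to\infty}\frac1\ell\log
\#\{a\mbox{ admissible}\mid\ell_a\le\ell\}.\]
This is the entropy of unit speed motion along admissible polygons through
the $b_i$. For $k\ge3$ non-shadowing obstacles there are
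$(k-1)^n+(-1)^n(k-1)$ admissible words with $n$ letters, so that
\[h_*\ge\frac{\log(k-1)}{\max_{i,j}\|b_i-b_j\|}>0 .\]

\begin{theorem}\label{thm:entropy}
Let $h_*>0$. Then $h(E)>0$ for almost every $E\in(0,c_*)$. With the constant
of Thm.\ \ref{thm:main}, and in the sense of upper integrals,
\[\int_0^{E_1}\frac{dE}{h(E)}\le\frac{C(E_1)}{h_*}\qquad(0<E_1<c_*).\]
If $B=0$, then $h(E)\ge h_*/C_E>0$ for every regular value $E\in(0,c_*)$.
\end{theorem}
\Proof $\bullet$ We first show that different words give separated orbits.
Choose $\eta>0$ so small that the closed $\eta$-neighbourhoods $N_i$ of the
$D_i$ are disjoint, and no corridor of an admissible word meets a third $N_j$.
A solution with admissible itinerary $a$ lies in $\bigcup N_i$ exactly during
consecutive disjoint intervals $U_l\supset[s_l,t_l]$, with
$q(U_l)\subset N_{a_l}$.

Let $q$ and $q'$ be two such solutions with $s_1=s_1'=0$ and
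$s_n,s_n'\le T$. Assume $\|q-q'\|\le\eta$ on $[0,T]$. For $1\le l\le n$ we then
have $s_l\in U'_{j(l)}$ for an index $j(l)$ with $a'_{j(l)}=a_l$. Since
$j(1)=1$ and consecutive letters differ, $j(l)\ge l$. If $s_l\le s_l'$, then
also $j(l)\le l$, so $a_l=a_l'$. The case $s'_l\le s_l$ is symmetric.

Hence distinct words with the same number of letters and with $P_a(E)<T$ yield
a $(T,\eta)$-separated set.

\bul Let $\ell_j\to\infty$ realize the upper limit defining $h_*$. Let $W_j$ be
the set of admissible words with $\ell_a\le\ell_j$, and
\[F_j(E):=\frac1{\ell_j\,\#W_j}\sum_{a\in W_j}P_a(E),\qquad
F:=\liminf_{j\to\infty}F_j .\]
By (\ref{int}) and Fatou's lemma, $\int_0^{E_1}F\le C(E_1)$.

Let $F(E)<t'<t$. For infinitely many $j$, a fraction at least $1-t'/t$ of the
words in $W_j$ has $P_a(E)<t\ell_j$. The number of letters takes only
$O(\ell_j)$ values on $W_j$. By the first step, $h(E)\ge h_*/t$. So
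$1/h\le F/h_*$. This proves the integral bound. For $B=0$ and regular $E$ we
have $F(E)\le C_E$, which proves the last claim. \done

For $V\ge0$ and $B=0$, the right hand side equals
$\int_0^{E_1}dE/(v_Eh_*)$. So in the harmonic mean over the energy, the entropy
is at least that of a free particle following the polygons.

\begin{prop}\label{prop:ae}
Consider $k\ge3$ non-shadowing obstacles with $B=0$, and a regular value
$E\in(0,c_*)$. For each shift-invariant probability measure $\mu$ on $\Sigma$,
$\mu$-almost every sequence is the itinerary of a solution of energy $E$.
\end{prop}
\Proof Let $\Sigma_R\subset\Sigma$ be the set of itineraries of solutions of
energy $E$ with $s_{l+1}-s_l\le R\,2^{|l|}$ for all $l$. By a diagonal argument
it is closed.

By Thm.\ \ref{thm:main}.3, every periodic sequence is realized with the mean
of $s_{l+1}-s_l$ bounded by a fixed constant $C$. By Markov's inequality, the
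fraction of its shifts outside $\Sigma_R$ is at most
$\sum_{l\in\bZ}C2^{-|l|}/R=3C/R$.

The shift $\Sigma$ is mixing and of finite type, so measures on single periodic
orbits are weakly dense among its invariant probability measures \cite{Si}. As
$\Sigma_R$ is closed, $\mu(\Sigma_R)\ge1-3C/R$. Now let $R\to\infty$. \done

\begin{remarks}
\begin{enumerate}
\item If in addition $E$ is non-trapping for each $V_i$, then by compactness
the durations of all visits are uniformly bounded. Some $\Sigma_R$ then
contains all periodic sequences, and so equals $\Sigma$. This recovers the
bi-infinite symbolic dynamics of \cite{Kn,KK} for barriers at regular
energies.
\item Thm.\ \ref{thm:entropy} also applies to closed systems. Take one obstacle
with critical value $c>0$, supported in a ball of radius less than $\sqrt2/4$,
and repeat it $\bZ^d$-periodically. All closed edge paths in a unit square of
the lattice are admissible, so $h_*>0$ for these four obstacles. The projection
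of their bounded orbits to the torus is finite-to-one and hence preserves
entropy. So the flow on $\bR^d/\bZ^d$ has positive entropy for almost every
$E\in(0,c)$, and for every regular such $E$ if $B=0$.
\end{enumerate}
\end{remarks}

\section{A Geometric Criterion for Chaos}\label{sect:iff}

In this section $B=0$. The results above impose no condition on the shape of
the barriers. For three barriers, the condition on their position is optimal.

\begin{theorem}\label{thm:iff}
For disjoint non-empty open convex sets $U_1,U_2,U_3\subset\bR^d$ the following
statements are equivalent:
\begin{enumerate}
\item No line meets all three sets.
\item For all $V_i\in C_c^2(U_i)$, the potential $V=V_1+V_2+V_3$ has $h(E)>0$
at every regular value $E$ with $0<E<\min_i\max V_i$.
\end{enumerate}
\end{theorem}
\Proof $\bullet$ Under 1) the convex hulls of the supports are non-shadowing,
and 2) follows from Thm.\ \ref{thm:entropy}.

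\bul Suppose that a line contains points $x_i\in U_i$ for $i=1,2,3$. Take
smooth radial bumps $V_i(q)=\phi(\|q-x_i\|)$ supported in $U_i$, with
$\phi'<0$ on $(0,r)$ and $\phi=0$ on $[r,\infty)$. Every $E\in(0,\phi(0))$ is a
regular value. For the component $q_\perp$ of $q-x_1$ orthogonal to the line,
\[\eh\tfrac{d^2}{dt^2}\|q_\perp\|^2=\|\dot q_\perp\|^2
+\LA q_\perp,-\nabla V(q)\RA ,\]
and both terms on the right are non-negative.

On a bounded orbit the convex function $\|q_\perp\|^2$ is constant, so both
terms vanish. If $q_\perp\ne0$, the orbit therefore stays in $\{V=0\}$ and is a
free motion, which is unbounded. So all bounded orbits lie on the line. There
they are the two oscillations between neighbouring bumps, and $h(E)=0$. \done

The same example shows that the threshold $c_*$ in Thm.\ \ref{thm:main} cannot
be raised. For two such bumps and $E>\phi(0)=c_*$ there is no bounded orbit,
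although the word $(1,2)$ is admissible.

\begin{thebibliography}{BBD}
\bibitem[Ab]{Ab} A.\ Abbondandolo: Lectures on the free period Lagrangian
action functional. J.\ Fixed Point Theory Appl.\ {\bf 13}, 397--430 (2013)
\bibitem[Ba]{Ba} V.\ Bangert: Closed geodesics on complete surfaces. Math.\
Ann.\ {\bf 251}, 83--96 (1980)
\bibitem[Bo]{Bo} S.\ Bolotin: Degenerate billiards. arXiv:1606.06708
\bibitem[BBD]{BBD} A.\ Boscaggin, A.\ Bottois, W.\ Dambrosio: The spatial
$N$-centre problem: scattering at positive energies. arXiv:1710.00522
\bibitem[Co]{Co} G.\ Contreras: The Palais--Smale condition on contact type
energy levels for convex Lagrangian systems. Calc.\ Var.\ Partial Differential
Equations {\bf 27}, 321--395 (2006)
\bibitem[CR]{CR} V.\ Coti Zelati, P.\ Rabinowitz: Homoclinic orbits for second
order Hamiltonian systems possessing superquadratic potentials. J.\ Amer.\
Math.\ Soc.\ {\bf 4}, 693--727 (1991)
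\bibitem[Ik]{Ik} M.\ Ikawa: Decay of solutions of the wave equation in the
exterior of several convex bodies. Ann.\ Inst.\ Fourier {\bf 38}, 113--146
(1988)
\bibitem[Kn]{Kn} A.\ Knauf: Qualitative aspects of classical potential
scattering. Regul.\ Chaotic Dyn.\ {\bf 4}, No.\ 1, 3--22 (1999)
\bibitem[KK]{KK} A.\ Knauf, M.\ Krapf: The non-trapping degree of scattering.
Nonlinearity {\bf 21}, 2023--2041 (2008), arXiv:0706.3124
\bibitem[KSS]{KSS} A.\ Knauf, F.\ Schulz, K.\,F.\ Siburg: Positive topological
entropy for multi-bump magnetic fields. arXiv:1208.5437
\bibitem[RR]{RR} A.\ Rapoport, V.\ Rom-Kedar: Chaotic scattering by steep
repelling potentials. Phys.\ Rev.\ E {\bf 77}, 016207 (2008)
\bibitem[Se]{Se} \'E.\ S\'er\'e: Existence of infinitely many homoclinic orbits
in Hamiltonian systems. Math.\ Z.\ {\bf 209}, 27--42 (1992)
\bibitem[Si]{Si} K.\ Sigmund: On dynamical systems with the specification
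property. Trans.\ Amer.\ Math.\ Soc.\ {\bf 190}, 285--299 (1974)
\bibitem[St]{St} M.\ Struwe: Existence of periodic solutions of Hamiltonian
systems on almost every energy surface. Bol.\ Soc.\ Brasil.\ Mat.\ {\bf 20},
49--58 (1990)
\bibitem[Wi]{Wi} M.\ Willem: Minimax Theorems. Birkh\"auser, Boston 1996
\bibitem[WZ]{WZ} D.\ Wu, S.\ Zhang: Hyperbolic orbits for a class of singular
Hamiltonian systems with repulsive potentials. arXiv:1205.3891
\end{thebibliography}
\end{document}
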